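\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbf{e}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[A short proof of hyperbolic Kadison--Singer]{A short proof of the hyperbolic \\ Kadison--Singer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en extended the theorem of Marcus, Spielman and Srivastava that solved the Kadison--Singer problem to vectors of arbitrary rank in a hyperbolicity cone. His bound depends on the traces, the ranks and the number of the vectors. We give a short proof of his theorem, at full strength, whose only input is G\aa rding's convexity theorem. It uses neither interlacing polynomials nor inequalities for higher derivatives. It also carries the sharper bound of Xu, Xu and Zhu over from matrices to hyperbolic polynomials.
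\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The Kadison--Singer problem \cite{KS} was settled through the following strong form of a conjecture of Weaver \cite{We}. We write $[m]=\{1,\ldots,m\}$.

\begin{theorem}[Marcus, Spielman and Srivastava \cite{MSS}]\label{mss}
Let $A_1,\ldots,A_m$ be positive semidefinite hermitian matrices of rank at most one and trace at most $\epsilon$ whose sum is the identity. For every $k\geq 2$, the set $[m]$ can be split into parts $S_1,\ldots,S_k$ with
\[
\Big\|\sum_{i\in S_j}A_i\Big\|\leq \frac{(1+\sqrt{k\epsilon})^2}{k}\qquad\text{for all } j\in[k].
\]
\end{theorem}

Cohen \cite{Co} and Br\"and\'en \cite{Br} independently removed the rank condition. Br\"and\'en also replaced the determinant by an arbitrary hyperbolic polynomial, and obtained a better bound when the ranks are bounded. For rank one matrices the bound was improved by Bownik, Casazza, Marcus and Speegle \cite{BCMS} and by Leake and Ravichandran \cite{LR}. Xu, Xu and Zhu \cite{XXZ} extended these improvements to matrices of any rank. All of these works rely on interlacing families. The recent algorithmic proofs \cite{Ba,EJ,Ka} do not, but they concern matrices and have larger constants.

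The purpose of this note is to give a simpler proof of the main theorem of \cite{Br}, stated as Theorem~\ref{main} below. Two short arguments replace most of the original proof.
\begin{itemize}
\item The vectors are chosen greedily, using only that the trace is linear and dominates the largest eigenvalue (Theorem~\ref{round}). This replaces both the theory of compatible families \cite[Section 2]{Br} and the limit argument needed for higher ranks \cite[Theorem 5.2]{Br}.
\item Adding a vector of rank one to the base point lowers a trace by at most the largest eigenvalue (Lemma~\ref{key}). Together with Jensen's inequality, this replaces the correlation inequalities of \cite[Section 4]{Br} and the estimates \cite[Lemmas 5.3 and 5.4]{Br} built on them.
\end{itemize}
The framework is not new. The mixed hyperbolic polynomial, and the induction and final averaging in Theorem~\ref{bound}, are taken from \cite{Br}, where they adapt the barrier method of \cite{BSS,MSS}. The product construction in Section~\ref{sproof} is from \cite{MSS,Br}. The idea of exploiting the degree in a barrier step appears in \cite{BCMS,LR,Br,XXZ}. Everything we take from these sources is proved here.

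The rest of this section gives the background and states the result. Section~\ref{smixed} introduces the mixed hyperbolic polynomial, and Section~\ref{strace} contains the trace inequality. In Section~\ref{szeros} we bound the largest zero of the mixed characteristic polynomial from below and from above. Section~\ref{sproof} deduces the main theorem, and Section~\ref{sspec} makes the bound explicit.

\medskip

Let $h\in\RR[x_1,\ldots,x_n]$ be homogeneous of degree $d\geq 1$. It is \emph{hyperbolic} with respect to $\ee\in\RR^n$ if $h(\ee)\neq0$ and every $\xx\in\RR^n$ has real \emph{eigenvalues} $\lambda_1(\xx)\geq\cdots\geq\lambda_d(\xx)$, these being defined by
\[
h(t\ee-\xx)=h(\ee)\prod_{j=1}^d\bigl(t-\lambda_j(\xx)\bigr).
\]
We write $\tr(\xx)$ for the sum of the eigenvalues, $\rk(\xx)$ for the number of nonzero ones, and $\|\xx\|$ for their largest absolute value. The open and closed \emph{hyperbolicity cones} are
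\[
\Lambda_{++}=\{\xx:\lambda_d(\xx)>0\}\quad\text{and}\quad\Lambda_+=\{\xx:\lambda_d(\xx)\geq0\}.
\]
In the model case $h$ is the determinant on hermitian matrices and $\ee$ is the identity, so that $\Lambda_+$ is the positive semidefinite cone. The only result we quote is the following; see also \cite{Ren}.

\begin{theorem}[G\aa rding \cite{Ga}]\label{garding}
The set $\Lambda_{++}$ is an open convex cone with closure $\Lambda_+$. The polynomial $h$ is hyperbolic with respect to every $\zz\in\Lambda_{++}$, and $\zz$ defines the same cones as $\ee$.
\end{theorem}

In particular $\Lambda_{++}+\Lambda_+\subseteq\Lambda_{++}$. For $\zz\in\Lambda_{++}$, let $\lambda_j^\zz(\xx)$ and $\tr_\zz(\xx)$ be the eigenvalues and the trace of $\xx$ with respect to $\zz$, and let $D_\xx$ be the derivative in the direction $\xx$. The definitions give
\begin{equation}\label{factor}
h(\zz+s\xx)=h(\zz)\prod_{j=1}^d\bigl(1+s\lambda_j^\zz(\xx)\bigr),\qquad \tr_\zz(\xx)=\frac{D_\xx h(\zz)}{h(\zz)},
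\end{equation}
so $\tr_\zz$ is linear. Since $t\zz-\xx$ has eigenvalues $t-\lambda_j^\zz(\xx)$ with respect to $\zz$,
\begin{equation}\label{gauge}
t\zz-\xx\in\Lambda_{++}\iff t>\lambda_1^\zz(\xx),\qquad\quad
t\zz-\xx\in\Lambda_{+}\iff t\geq\lambda_1^\zz(\xx).
\end{equation}

We now describe the bound. For an integer $r\geq2$, Br\"and\'en's set $U_r$ consists of the pairs $(\delta,\mu)$ of positive numbers which satisfy
\begin{equation}\label{U}
\delta-1\geq\frac\delta\mu\cdot\frac{(1+x)^{r-1}-x^{r-1}}{(1+x)^r-x^r},\qquad\text{where } x=\frac{\delta}{r\mu},
\end{equation}
and for which either $\mu>1$, or $1\leq\delta\leq2$ and $\mu>1-\delta/r$. We work instead with the set $W_r$ of pairs of positive numbers which satisfy
\begin{equation}\label{W}
\frac1\delta+\frac1{\mu+\delta/(r-1)}\leq1.
\end{equation}
For $r=\infty$, both sets are defined by $1/\delta+1/\mu\leq1$. Put
\begin{equation}\label{omega}
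\omega(\epsilon,m,r)=\inf\left\{\frac{m\epsilon\mu+(m-1)\delta}{m-1+\mu}:(\delta,\mu)\in W_r\right\}.
\end{equation}
The function $\delta(\epsilon,m,r)$ of \cite{Br} is the infimum of the same quotient over $U_r$.

\begin{theorem}\label{main}
Let $h$ be hyperbolic with respect to $\ee$. Let $\uu_1,\ldots,\uu_m\in\Lambda_+$ have sum $\ee$, and assume that $\tr(\uu_i)\leq\epsilon$ and $\rk(\uu_i)\leq r$ for all $i$, where $1\leq r\leq\infty$. For every integer $k\geq2$, the set $[m]$ can be split into parts $S_1,\ldots,S_k$ with
\[
\Big\|\sum_{i\in S_j}\uu_i\Big\|\leq\frac1k\,\omega(k\epsilon,m,rk)\leq\frac1k\,\delta(k\epsilon,m,rk)\qquad\text{for all }j\in[k].
\]
\end{theorem}

The outer inequality is \cite[Theorem 1.3]{Br}. The next result turns the inner one into a closed formula.

\begin{theorem}\label{explicit}
For all $\epsilon>0$ we have $\omega(\epsilon,m,\infty)\leq(1+\sqrt\epsilon)^2$. If $2\leq r<\infty$ and $0<\epsilon\leq(r-1)^2/r$, then
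\[
\omega(\epsilon,m,r)\leq\left(\sqrt{1-\frac{\epsilon}{r-1}}+\sqrt\epsilon\right)^2.
\]
\end{theorem}

For $h=\det$, the first bound gives Theorem~\ref{mss} and the second gives the partition bound of \cite{XXZ}. The corresponding formula in \cite[Theorem 1.4]{Br} has $r$ in place of $r-1$ when $r\geq3$.

\section{Mixed hyperbolic polynomials}\label{smixed}

Fix $\vv_1,\ldots,\vv_m\in\Lambda_+$. Up to the signs of the variables $y_i$, the \emph{mixed hyperbolic polynomial} of \cite{Br} is
\[
H(\xx,\yy)=\prod_{i=1}^m(1+y_iD_{\vv_i})\,h(\xx).
\]
It is homogeneous of degree $d$ on $\RR^n\times\RR^m$. We identify $\RR^n$ with $\RR^n\times\{0\}$, and write $\ff_1,\ldots,\ff_m$ for the standard basis of $\{0\}\times\RR^m$. The next lemma is proved by a classical argument; compare \cite{LS} and \cite[Corollary 3.8]{MSS}.

\begin{lemma}\label{hyp}
$H$ is hyperbolic with respect to $\ee$.
\end{lemma}

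\begin{proof}
By Theorem~\ref{garding}, $h$ has no zeros in $T=\{\zeta\in\CC^n:\operatorname{Im}\zeta\in\Lambda_{++}\}$. Let $g$ be any polynomial without zeros in $T$, and let $\vv\in\Lambda_+$ and $\zeta\in T$. Since $\zeta+s\vv\in T$ when $\operatorname{Im}s\geq0$, the zeros $s_j$ of $s\mapsto g(\zeta+s\vv)$ lie in the open lower half-plane. Hence
\[
\frac{D_\vv g(\zeta)}{g(\zeta)}=-\sum_j\frac1{s_j}
\]
is either zero (if the sum is empty) or not real. Thus $g+yD_\vv g$ has no zeros in $T$ for any real $y$.

By induction, $H(\cdot,\yy)$ has no zeros in $T$ for any $\yy\in\RR^m$. For real $\xx$ and $\yy$, the real polynomial $t\mapsto H(t\ee-\xx,-\yy)$ therefore has no zeros in the open upper half-plane, so all its zeros are real. Finally $H(\ee)=h(\ee)\neq0$.
\end{proof}

Let $\Gamma_{++}$ and $\Gamma_+$ be the hyperbolicity cones of $H$. Eigenvalues and traces in $\RR^n\times\RR^m$ will refer to $H$. As $H$ restricts to $h$, vectors in $\RR^n$ keep their eigenvalues, and hence their ranks. In particular $\Lambda_{++}\subseteq\Gamma_{++}$ and $\Lambda_+\subseteq\Gamma_+$. What we gain from $H$ is that $\ff_i$ is a rank one substitute for $\vv_i$.

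\begin{lemma}\label{sub}
Each $\ff_i$ lies in $\Gamma_+$ and has rank at most one. If the $y_i$-coordinate of $\zz$ is zero and $t>0$, then
\begin{equation}\label{test}
\zz-t\ff_i\in\Gamma_{++}\iff \zz\in\Gamma_{++}\ \text{ and }\ \tr_\zz(\vv_i)<1/t.
\end{equation}
\end{lemma}

\begin{proof}
For such $\zz$ we have $H(\zz+s\ff_i)=H(\zz)+sD_{\vv_i}H(\zz)$. If also $\zz\in\Gamma_{++}$, then by \eqref{factor} the eigenvalues of $\ff_i$ with respect to $\zz$ are $\tr_\zz(\vv_i)\geq0$ and $d-1$ zeros. The choice $\zz=\ee$ gives the first claim. It follows that either side of \eqref{test} implies $\zz\in\Gamma_{++}$, and then \eqref{test} is \eqref{gauge}.
\end{proof}

\section{A trace inequality for hyperbolic polynomials}\label{strace}

In this section $h$ is an arbitrary hyperbolic polynomial; the results will be applied to $H$. We first recall why the rank does not depend on the base point (see also \cite[Proposition 22]{Ren}).

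\begin{lemma}\label{rank}
If $\vv\in\Lambda_+$ and $\zz\in\Lambda_{++}$, then exactly $\rk(\vv)$ of the numbers $\lambda_j^\zz(\vv)$ are nonzero.
\end{lemma}

\begin{proof}
By \eqref{factor}, the number in question is the degree of $s\mapsto h(\zz+s\vv)$, and $|h|$ does not decrease when a vector in $\Lambda_+$ is added to a point of $\Lambda_{++}$. Choose $c>0$ with $c\ee-\zz\in\Lambda_+$. Then $|h(\zz+s\vv)|\leq|h(c\ee+s\vv)|$ for all $s\geq0$, so the degree is at most $\rk(\vv)$. Exchanging $\zz$ and $\ee$ gives equality.
\end{proof}

For matrices, the next lemma follows from the interlacing of eigenvalues under a rank one perturbation. We derive it from the convexity of $\Lambda_+$.

\begin{lemma}\label{key}
Let $\zz\in\Lambda_{++}$ and $\uu,\vv\in\Lambda_+$, where $\rk(\uu)\leq1$. Then
\[
\tr_\zz(\vv)-\lambda_1^\zz(\vv)\leq\tr_{\zz+\uu}(\vv).
\]
\end{lemma}

\begin{proof}
Let $s\geq0$, and put $\beta=\lambda_1^\zz(\vv)\geq0$ and $t=\lambda_1^{\zz+s\vv}(\uu)\geq0$. By \eqref{gauge},
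\[
t(1+s\beta)\zz-\uu=\bigl(t(\zz+s\vv)-\uu\bigr)+st(\beta\zz-\vv)\in\Lambda_+,
\]
and so $\lambda_1^\zz(\uu)\leq(1+s\beta)t$. Since $\uu$ has rank at most one, \eqref{factor} gives
\[
\frac{h(\zz+\uu)}{h(\zz)}=1+\lambda_1^\zz(\uu)\leq(1+s\beta)(1+t)=(1+s\beta)\,\frac{h(\zz+\uu+s\vv)}{h(\zz+s\vv)}.
\]
Equality holds at $s=0$. Hence the logarithmic derivative of the right-hand side at $s=0$, which is $\beta+\tr_{\zz+\uu}(\vv)-\tr_\zz(\vv)$, is nonnegative.
\end{proof}

\begin{corollary}\label{step}
Let $\zz,\uu,\vv$ be as in Lemma~\ref{key}, let $\rk(\vv)\leq r$ where $2\leq r\leq\infty$, and let $(\delta,\mu)\in W_r$. If $\tr_{\zz+\uu}(\vv)\leq1/\mu$, then $\tr_{\zz+\delta\vv}(\vv)<1$.
\end{corollary}

\begin{proof}
We may assume that $r$ is finite, since $W_\infty\subseteq W_r$ for all $r$. Let $\beta_1\geq\cdots\geq\beta_r\geq0$ be the nonzero eigenvalues of $\vv$ with respect to $\zz$, padded with zeros. Lemma~\ref{key} gives $\beta_2+\cdots+\beta_r\leq1/\mu$. On $[0,\infty)$ the function $\phi(t)=t/(1+\delta t)$ is increasing, concave and smaller than $1/\delta$. Take the logarithmic derivative of $h(\zz+s\vv)$ in \eqref{factor} at $s=\delta$, and apply Jensen's inequality to all terms but the first:
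\[
\tr_{\zz+\delta\vv}(\vv)=\sum_{j=1}^r\phi(\beta_j)<\frac1\delta+(r-1)\,\phi\!\left(\frac1{(r-1)\mu}\right)=\frac1\delta+\frac1{\mu+\delta/(r-1)}\leq1.\qedhere
\]
\end{proof}

\section{Bounds on zeros of mixed characteristic polynomials}\label{szeros}

We return to the notation of Section~\ref{smixed}, and put $\ff=\ff_1+\cdots+\ff_m$. The \emph{mixed characteristic polynomial} of $\vv_1,\ldots,\vv_m$ is $t\mapsto H(t\ee-\ff)$, so its largest zero is $\lambda_1(\ff)$.

We first trade the vectors $\ff_i$, one at a time, for vectors in $\RR^n$. Each choice is made by averaging a trace, in the spirit of \cite{BSS}. A related step for real stable polynomials, which involves no choice, appears in \cite[Section 2.3]{Bo}.

\begin{theorem}\label{round}
Suppose that each $\vv_i$ lies in the convex hull of a finite set $V_i\subset\Lambda_+$. Then there are $\ww_i\in V_i$ such that $\lambda_1(\ww_1+\cdots+\ww_m)\leq\lambda_1(\ff)$.
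\end{theorem}

\begin{proof}
Let $\rho>\lambda_1(\ff)$, so that $\rho\ee-\ff\in\Gamma_{++}$. Suppose that $\ww_1,\ldots,\ww_{i-1}$ have been chosen so that $\zz-\ff_i\in\Gamma_{++}$, where
\[
\zz=\rho\ee-\ww_1-\cdots-\ww_{i-1}-\ff_{i+1}-\cdots-\ff_m.
\]
By \eqref{test}, $\zz\in\Gamma_{++}$ and $\tr_\zz(\vv_i)<1$. As $\tr_\zz$ is linear, some $\ww_i\in V_i$ has $\tr_\zz(\ww_i)<1$. The eigenvalues of $\ww_i$ are nonnegative, so $\lambda_1^\zz(\ww_i)<1$, and $\zz-\ww_i\in\Gamma_{++}$ by \eqref{gauge}.

After $m$ steps we have $\rho\ee-\sum_i\ww_i\in\Gamma_{++}$, that is, $\lambda_1(\sum_i\ww_i)<\rho$. There are only finitely many choices of the $\ww_i$, so we may let $\rho$ decrease to $\lambda_1(\ff)$.
\end{proof}

\begin{theorem}\label{bound}
Suppose that $\vv_1+\cdots+\vv_m=\ee$, and that $\tr(\vv_i)\leq\epsilon$ and $\rk(\vv_i)\leq r$ for all $i$, where $2\leq r\leq\infty$. Then $\lambda_1(\ff)\leq\omega(\epsilon,m,r)$.
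\end{theorem}

\begin{proof}
Fix $(\delta,\mu)\in W_r$ and $\eta>\epsilon$. For $S\subseteq[m]$ put
\[
\zz_S=\eta\mu\,\ee+\sum_{i\in S}(\delta\vv_i-\ff_i).
\]
We prove by induction on $|S|$ that
\begin{equation}\label{claim}
\zz_S-\mu\ff_j\in\Gamma_{++}\qquad\text{for all }j\notin S.
\end{equation}
For $S=\emptyset$ this follows from \eqref{test}, because $\tr_{\eta\mu\ee}(\vv_j)=\tr(\vv_j)/(\eta\mu)<1/\mu$.

Assume \eqref{claim} for $S$, and let $i,j\notin S$ be distinct. The case $j$ of \eqref{claim} says that $\zz=\zz_S-\mu\ff_j$ lies in $\Gamma_{++}$. The case $i$, together with \eqref{test}, gives $\tr_{\zz_S}(\vv_i)<1/\mu$. Corollary~\ref{step}, applied to $H$ with $\uu=\mu\ff_j$ and $\vv=\vv_i$, now yields $\tr_{\zz+\delta\vv_i}(\vv_i)<1$. The point $\zz+\delta\vv_i$ lies in $\Gamma_{++}$ and its $y_i$-coordinate is zero, so by \eqref{test}
\[
\zz_{S\cup\{i\}}-\mu\ff_j=\zz+\delta\vv_i-\ff_i\in\Gamma_{++}.
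\]
This proves \eqref{claim}.

Take $S=[m]\setminus\{j\}$ in \eqref{claim} and sum over $j\in[m]$. As $\Gamma_{++}$ is a convex cone,
\[
\bigl(m\eta\mu+(m-1)\delta\bigr)\ee-(m-1+\mu)\ff\in\Gamma_{++}.
\]
By \eqref{gauge}, $\lambda_1(\ff)<(m\eta\mu+(m-1)\delta)/(m-1+\mu)$. Let $\eta$ decrease to $\epsilon$, and take the infimum over $W_r$.
\end{proof}

\section{Proof of the main theorem}\label{sproof}

The second inequality in Theorem~\ref{main} is a consequence of the following inclusion.

\begin{lemma}\label{incl}
$U_r\subseteq W_r$ for $2\leq r\leq\infty$.
\end{lemma}

\begin{proof}
For $r=\infty$ the sets are equal, so let $r$ be finite. With $x=\delta/(r\mu)$, put $Q=(1+x)^{r-1}-x^{r-1}$. The binomial theorem gives $Q\geq(r-1)x^{r-2}$, and hence
\[
(1+x)^r-x^r=(1+x)Q+x^{r-1}\leq\Bigl(1+x+\frac{x}{r-1}\Bigr)Q=\Bigl(1+\frac{\delta}{(r-1)\mu}\Bigr)Q.
\]
Thus \eqref{U} implies $\delta-1\geq\delta/\bigl(\mu+\delta/(r-1)\bigr)$. Dividing by $\delta$ gives \eqref{W}.
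\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The polynomial $h(\xx^1)\cdots h(\xx^k)$ on $(\RR^n)^k$ is hyperbolic with respect to $(\ee,\ldots,\ee)$. The eigenvalues of $(\xx^1,\ldots,\xx^k)$ are those of $\xx^1,\ldots,\xx^k$ taken together, so the closed hyperbolicity cone is $(\Lambda_+)^k$.

Let $V_i$ consist of the vectors $(0,\ldots,0,k\uu_i,0,\ldots,0)$, with $k\uu_i$ in each of the $k$ possible positions. Their average $\vv_i=(\uu_i,\ldots,\uu_i)$ has trace at most $k\epsilon$ and rank at most $rk$, and $\sum_i\vv_i=(\ee,\ldots,\ee)$. By Theorems~\ref{round} and~\ref{bound}, there are $\ww_i\in V_i$ with
\[
\lambda_1(\ww_1+\cdots+\ww_m)\leq\omega(k\epsilon,m,rk).
\]
Let $S_j$ be the set of those $i$ for which position $j$ was chosen. Then
\[
\ww_1+\cdots+\ww_m=\Bigl(k\sum_{i\in S_1}\uu_i,\ \ldots,\ k\sum_{i\in S_k}\uu_i\Bigr).
\]
Every entry lies in $\Lambda_+$, so the largest eigenvalue of this vector is $k\max_j\|\sum_{i\in S_j}\uu_i\|$. This proves the first inequality, and Lemma~\ref{incl} gives the second.
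\end{proof}

\section{Specific bounds}\label{sspec}

\begin{proof}[Proof of Theorem~\ref{explicit}]
We treat both cases at once, reading $1/(r-1)$ as $0$ when $r=\infty$. Put $c=1-\epsilon/(r-1)$, which is positive. For $1<\delta<r$, the number $\mu=\delta/(\delta-1)-\delta/(r-1)$ is positive and gives equality in \eqref{W}. The quotient in \eqref{omega} is a weighted average of $\epsilon\mu+\delta$ and $\epsilon$, with weights $m-1$ and $\mu$. Since
\[
\epsilon\mu+\delta=\epsilon+c+\frac{\epsilon}{\delta-1}+c(\delta-1)>\epsilon,
\]
it follows that $\omega(\epsilon,m,r)\leq\epsilon\mu+\delta$. The hypothesis on $\epsilon$ ensures that $1+\sqrt{\epsilon/c}\leq r$. As $\delta$ increases to $1+\sqrt{\epsilon/c}$, the bound tends to $(\sqrt c+\sqrt\epsilon)^2$.
\end{proof}

\end{document}
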